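\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathbb P^2_{\mathbb C}}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathrm R}
\newcommand{\Leg}{\operatorname{Leg}}
\newcommand{\dd}{\mathrm d}

\title[Foliations with a flat Legendre transform]{Foliations of arbitrary degree on the complex projective plane with non-degenerate singularities and a flat Legendre transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The foliations of degree $3$ on $\pp$ with a flat Legendre transform were classified by Bedrouni. We extend the non-degenerate part of this classification to degrees $4$ and $5$, and to all higher degrees under one projective hypothesis on the inflectional tangents. The main step is the classification of reduced convex foliations in every degree: they are the Fermat foliations and three foliations of degrees $4$, $5$ and $7$. This answers a question of Mar\'in and Pereira.
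\end{abstract}

\maketitle

\section*{Introduction}

Away from a curve, its discriminant, a $d$-web on a complex surface is locally a superposition of $d$ pairwise transverse foliations. Blaschke and Dubourdieu attached to a $3$-web a $2$-form, the curvature, which vanishes exactly when the web can be straightened to three families of parallel lines. The curvature $K(\mathcal W)$ of a $d$-web is the sum of those of its $3$-subwebs, and $\mathcal W$ is \emph{flat} if $K(\mathcal W)=0$. Every web of maximal rank is flat.

Mar\'in and Pereira \cite{MP13} obtained flat webs by projective duality. If $\F$ is a foliation of degree $d$ on $\pp$, the curves dual to its leaves form a $d$-web $\Leg\F$, its \emph{Legendre transform}. We write $\mathbf{FP}(d)$ for the closed set of foliations of degree $d$ for which $\Leg\F$ is flat. A foliation is \emph{convex} if its inflection divisor, which has degree $3d$, consists of invariant lines. It is \emph{reduced convex} if these $3d$ lines are distinct. For $d\ge3$, reduced convex foliations belong to $\mathbf{FP}(d)$ \cite[Theorem 2]{MP13}. The known ones are the Fermat foliations $\F^d$ and the foliations $\HH^4,\HH^5,\HH^7$, given by
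\begin{align*}
\omega_F^d&=(x^d-x)\dd y-(y^d-y)\dd x,\\
\omega_H^4&=(2x^3-y^3-1)y\,\dd x+(2y^3-x^3-1)x\,\dd y,\\
\omega_H^5&=(y^2-1)(y^2-(\sqrt5-2)^2)(y+\sqrt5x)\dd x-(x^2-1)(x^2-(\sqrt5-2)^2)(x+\sqrt5y)\dd y,\\
\omega_H^7&=(y^3-1)(y^3+7x^3+1)y\,\dd x-(x^3-1)(x^3+7y^3+1)x\,\dd y.
\end{align*}
By \cite[Theorem 8.1]{MP13}, $\mathbf{FP}(4)$ also contains the foliations $\F^4_\lambda$, $\lambda\in\C$, of Lins Neto \cite{LN02}, given by $\omega_F^4+\lambda\big((x^3-1)y^2\dd y-(y^3-1)x^2\dd x\big)$.

The main theorem of Bedrouni's thesis \cite{Bed17}, published with Mar\'in in \cite{BM18,BM21a}, states that $\mathbf{FP}(3)$ consists of sixteen orbits of $\mathrm{Aut}(\pp)$. Only one of them, that of $\F^3$, has all its singularities non-degenerate. For $d\ge4$ there are flatness criteria \cite{BM22,Bed26} and a description of the flat deformations of $\F^d$ \cite[Theorem 3]{MP13}. To our knowledge, the members of $\mathbf{FP}(d)$ with non-degenerate singularities have not been classified for any $d\ge4$.

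We call $\F$ \emph{bi-inflectional} if it is not convex and if, for every non-invariant component $C$ of its inflection divisor, the tangent line of $\F$ at a generic point of $C$ is also its tangent line at a second inflection point. This cannot happen in degree $3$.

\begin{thmA}\label{A}
Let $\F$ be a foliation of degree $d\ge3$ on $\pp$ whose singularities are non-degenerate. If $d\ge6$, assume that $\F$ is not bi-inflectional. Then $\Leg\F$ is flat if and only if $\F$ is linearly conjugate to $\F^d$, $\HH^4$, $\HH^5$, $\HH^7$, or some $\F^4_\lambda$.
\end{thmA}

Problem 9.1 of \cite{MP13} asks whether there are other reduced convex foliations. The answer is known to be negative for $d=2$ \cite[Proposition 7.4]{FP15}, $d=3$ \cite[Corollaire E]{Bed17}, $d=4$ \cite{BM20} and $d=5$ \cite{BM21b}. In degrees $3$, $4$ and $5$ the proofs go through a list of homogeneous foliations. Such a list has also been drawn up in degree $6$ \cite{PF25}. We settle all degrees $d\ge6$ without these lists.

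\begin{thmA}\label{B}
Every reduced convex foliation of degree $d\ge2$ on $\pp$ is linearly conjugate to $\F^d$, $\HH^4$, $\HH^5$ or $\HH^7$.
\end{thmA}

\begin{corA}\label{Cc}
Each of $\mathbf{FP}(4)$ and $\mathbf{FP}(5)$ has exactly two irreducible components that contain a foliation with only non-degenerate singularities. For $d=4$ they are the closure of the orbit of $\HH^4$ and the closure of the union of the orbits of the $\F^4_\lambda$. For $d=5$ they are the closures of the orbits of $\F^5$ and $\HH^5$.
\end{corA}

These results fall short of a full description of $\mathbf{FP}(d)$ for $d\ge4$. We do not treat degenerate singularities, and we do not know whether the hypothesis made for $d\ge6$ in Theorem~\ref{A} is needed.

The invariant lines of a reduced convex foliation have Hirzebruch's property: each of the $3d$ lines meets the others in $d+1$ points. Real arrangements with this property were classified by Panov \cite{Pan18}. For complex ones we use a Hermitian metric found by de Borbon and Panov \cite{dBP26}. The idea of studying the homogeneous part of $\F$ along an invariant line comes from \cite{Bed17,BM18}.

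\medskip
\noindent\textbf{Organisation of the paper.} Section~1 fixes notation. In Section~2 we prove Theorem~\ref{B}, by means of a differential identity that holds on every invariant line. In Section~3 we study the inflection curves of the members of $\mathbf{FP}(d)$ and deduce Theorem~\ref{A} and Corollary~\ref{Cc}.

\section{Preliminaries}

\subsection{Singularities and the inflection divisor}
In an affine chart, a foliation $\F$ of degree $d\ge2$ is given by a polynomial vector field $X=A\partial_x+B\partial_y$ with isolated zeros, unique up to a constant. It has $d^2+d+1$ singularities, counted with multiplicity. The inflection divisor has equation $I=\det(X,DX\cdot X)$. Every invariant line is a component of it, and every invariant component is a line \cite{Per01}.

At a singular point with linear part $M$, the quadratic part of $I$ is $\det M\cdot\det(v,Mv)$. So $I$ has a node, tangent to the eigendirections, when the eigenvalues are non-zero and distinct. Let $\R$ be the radial field at the point, and let $\tau\le d$ be the least degree of a homogeneous part of $X$ that is not collinear with $\R$. At most $\tau+1$ invariant lines pass through the point. The point is \emph{radial} if it is non-degenerate and $\tau\ge2$.

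Let $H=\{t=0\}$ be an invariant line in an affine chart $(z,t)$. Write $X=(f(z)+O(t))\partial_z+t(g(z)+O(t))\partial_t$ and $\chi=g/f$. Then
\begin{equation}\label{Iline}
I=t\,f^3(\chi'+\chi^2)+O(t^2).
\end{equation}
If the singularities on $H$ are non-degenerate, there are $d+1$ of them, and $\chi=\sum_p\mathrm{CS}_p/(z-p)$, the sum being over the finite ones. The Camacho--Sad indices $\mathrm{CS}_p$ are non-zero, and all $d+1$ of them add up to $1$.

\begin{lem}\label{simple}
If the singularities of $\F$ are non-degenerate, every invariant line is a simple component of $I$.
\end{lem}
\begin{proof}
Otherwise $\chi'+\chi^2=0$, which forces $\mathrm{CS}_p=1$ at all $d+1$ points.
\end{proof}

\subsection{Curvature}
Let a web be given locally by $1$-forms $\omega_i$, and let $\omega_i\wedge\omega_j$ be $\delta_{ij}$ times a coordinate area form. For each triple there is a unique $1$-form $\eta_{ijk}$ such that $\dd(\delta_{jk}\omega_i)=\eta_{ijk}\wedge\delta_{jk}\omega_i$, and cyclically. The curvature is $K=\sum_{i<j<k}\dd\eta_{ijk}$.

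\subsection{Critical configurations on the sphere}
We view the lines through the origin of a Hermitian plane as the points of a round sphere. Orthogonal lines are antipodal. A function germ is \emph{even along} a line $L$ if, in unitary coordinates $(z,t)$ with $L=\{t=0\}$, it contains no monomial $z^jt$. A linear form that is even along two lines is zero.

A configuration of lines with equation $Q$ is \emph{critical} if $Q/t$ is even along each of its lines $\{t=0\}$. Equivalently, it is a stationary point of the logarithmic energy on the sphere. The critical configurations of $k\le5$ points are known; see \cite[\S2 and \S6.1]{DM19} and \cite[\S4.1]{ABC25}:
\begin{itemize}
\item for $k=3$, the equilateral triangle on a great circle;
\item for $k=4$, the square on a great circle and the regular tetrahedron;
\item for $k=5$, the regular pentagon on a great circle, the triangular bipyramid, and the square pyramid with apex at height $1$ and base at height $-1/4$.
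\end{itemize}

\begin{lem}\label{even}
For the triangle, the tetrahedron, the pentagon and the square pyramid, no non-zero form $N$ of degree $k-2$ is even along all $k$ lines.
\end{lem}
\begin{proof}
This is clear for $k=3$. For $k=4,5$, the covariant $Q_{zz}N_{tt}-2Q_{zt}N_{zt}+Q_{tt}N_{zz}$ vanishes on the $k$ lines. It has degree $2k-6<k$, so it is zero. In suitable linear coordinates $Q$ is $z^3t+t^4$, $z^5+t^5$ or $z^4t+t^5$. In each case the monomials of degree $k-2$ have linearly independent covariants.
\end{proof}

\section{Classification of reduced convex foliations}

In this section $\F$ is reduced convex of degree $d\ge6$. Lines denoted by $H,H',\dots$ are invariant. We write $k_p$ for the number of invariant lines through a singular point $p$, and we speak of double points, triple points, and so on.

\subsection{The arrangement and its Hermitian metric}
The first lemma is known (see \cite{MP13,BM18}); we include its short proof.

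\begin{lem}\label{sing}
Every singular point $p$ is non-degenerate and satisfies $k_p=\tau+1$. It is radial if $k_p\ge3$, and it has distinct eigenvalues if $k_p=2$.
\end{lem}
\begin{proof}
Let $\nu$ be the order of $X$ at $p$. The expression $I$ is cubic in $X$ and vanishes on multiples of $\R$, so it has order at least $2\nu+\tau-1$. This order is $k_p\le\tau+1$. Hence $\nu=1$ and $k_p=\tau+1$. If $\tau=1$, the quadratic part of $I$ is a product of two distinct linear forms.
\end{proof}

There are thus $d^2+d+1$ singular points. Counting incidences gives $\sum k_p=3d(d+1)$ and $\sum k_p(k_p-1)=3d(3d-1)$. Therefore
\begin{equation}\label{count}
\sum_pk_p^2=12d^2,\qquad \sum_p(k_p-3)=-3,\qquad \sum_{p\in H}(k_p-3)=d-3.
\end{equation}
The next lemma is a special case of the main result of \cite{dBP26}, and we follow the proof given there.

\begin{lem}\label{herm}
There is a Hermitian metric on $\C^3$ for which the two lines through any double point are orthogonal, and the three lines through any triple point form an equilateral triangle on a great circle.
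\end{lem}
\begin{proof}
Let $\alpha_H$ be an equation of $H$. Suppose that $g\in\mathrm{SL}_3(\C)$ has singular values $e^{a_1}\ge e^{a_2}\ge e^{a_3}$. At most $d+1$ lines are concurrent, so by compactness of the unitary group
\[
\sum_H\log\|g\alpha_H\|\ge(2d-1)a_1+da_2+a_3-O(1)=(d-1)(a_1-a_3)-O(1).
\]
The left side therefore has a minimum. In the corresponding metric, the orthogonal projections $P_H$ onto $H^\perp$ satisfy $\sum P_H=d\cdot\mathrm{Id}$. The operator $S_p=\sum_{H\ni p}P_H$ has rank $2$ and trace $k_p$, so
\[
3d^2=\operatorname{tr}\Big(\sum_HP_H\Big)^2=3d+\sum_p(\operatorname{tr}S_p^2-k_p)\ge3d+\sum_p\Big(\frac{k_p^2}2-k_p\Big)=3d^2.
\]
Hence each $S_p$ is scalar on $p^\perp$. This means that the lines through $p$, as unit vectors of $\mathbb R^3$, add up to zero.
\end{proof}

We fix this metric. Each line $H$ is now a round sphere, and $p^*$ denotes the antipode of $p$ on $H$. The \emph{pole} of $H$ is the point $v_H=H^\perp$. Let $m_H$ be the number of double points on $H$, and let $\kappa_H$ be the number of invariant lines through $v_H$. If $q=H\cap H'$ is a double point, then $H'$ passes through $v_H$, and $v_{H'}=q^*\in H$. In particular $m_H\le\kappa_H$.

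\subsection{Expansion along an invariant line}
Put $H$ at infinity and $v_H$ at the origin. Decompose $X=X_d+X_{d-1}+\dots+X_0$ into homogeneous parts $X_j=A_j\partial_x+B_j\partial_y$. In the chart $z=y/x$, $t=1/x$, the foliation is given by
\begin{equation}\label{V}
V=\sum_jt^{d-j}\big((B_j-zA_j)(1,z)\,\partial_z-tA_j(1,z)\,\partial_t\big).
\end{equation}
By non-degeneracy, $A_d$ and $B_d$ are coprime. Moreover $B_d/A_d=z-1/\chi$, so $\chi$ determines $X_d$ up to a constant.

For a singular point $p\in H$, let $\ell_p$ be a linear form vanishing in the direction $p$. The other invariant lines through $p$ have an equation
\[
Q_p=\ell_p^{k_p-1}+b_p\ell_p^{k_p-2}+c_p\ell_p^{k_p-3}+\cdots,
\]
and $Q_p$ divides $X(\ell_p)$. Write $X_d(\ell_p)=\ell_p^{k_p-1}U_p$. Since $\sum(k_p-2)=2d-2$, the Riemann--Hurwitz formula for $B_d/A_d$ shows that $\ell_p\nmid U_p$.

\begin{lem}\label{centre}
\emph{(i)} We have $X_{d-1}=0$, and $b_p=0$ for all $p$.

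\emph{(ii)} Let $\Pi=\{p\in H:c_p\ne0\}$. If $\Pi\neq\emptyset$, then $2|\Pi|\ge d+1$. If equality holds, $X_d$ and $\Pi$ determine the $c_p$ up to a common factor.
\end{lem}
\begin{proof}
(i) We have $X_{d-1}(\ell_p)\equiv b_p\ell_p^{k_p-2}U_p$ modulo $\ell_p^{k_p-1}$. By Lemma~\ref{herm}, $b_p=0$ at double and triple points. There are at least two such points on $H$, because $\sum_{p\in H}(k_p-4)=-4$. So $\det(X_d,X_{d-1})$, which has degree $2d-1$, is divisible by a form of degree $2d$. It is therefore zero. As $A_d$ and $B_d$ are coprime, $X_{d-1}=0$, and then $b_p=0$.

(ii) Now $X_{d-2}(\ell_p)\equiv c_p\ell_p^{k_p-3}U_p$ modulo $\ell_p^{k_p-1}$. If $\Pi\ne\emptyset$, then $\det(X_d,X_{d-2})$ is non-zero of degree $2d-2$. It is divisible by a product of powers of the $\ell_p$ of degree $3d-1-2|\Pi|$. In the case of equality it is a constant multiple of this product, which determines $X_{d-2}$ up to a constant.
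\end{proof}

Part (i) holds for every $H$. Consequently \emph{the invariant lines through any singular point form a critical configuration}.

\begin{lem}\label{jet}
In a unitary affine chart $(z,t)$ centred at a singular point $p$, let $V$ define $\F$, and let $I_p$ be the product of the lines through $p$. Put $Y=\partial_tI_p\,\partial_z-\partial_zI_p\,\partial_t$. Then $V=h\R+\tilde hY$, where $h$, $\tilde h$ and $\log(I/I_p)$ are even along every invariant line through $p$. In particular, these three functions have no linear term.
\end{lem}
\begin{proof}
The decomposition exists because $I_p$ divides $\det(\R,V)$ and $\det(\R,Y)=-k_pI_p$. Let $H=\{t=0\}$ pass through $p$. By Lemma~\ref{centre}(i) and \eqref{V}, the functions $V(z)$, $V(t)/t$, $I/t$ and $I_p/t$ are even along $H$. Then so are $Y(z)$ and $Y(t)/t$. Comparing the terms linear in $t$ gives $\partial_th=\partial_t\tilde h=0$ on $H$.
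\end{proof}

\subsection{A differential identity}
At a double point $q\in H$, put $W_q=1-\mathrm{CS}_q$. Then $W_q\ne0,1$. Radial points have index $1$, so $\sum_{q\in H}W_q=d$, and in particular $m_H\ge1$. In any affine coordinate $z$ on $H$, set
\[
\rho=\sum_p\frac1{z-p},\qquad\iota=\sum_p\frac{k_p-2}{z-p},\qquad\psi=\rho-\chi=\sum_q\frac{W_q}{z-q},
\]
omitting the point $z=\infty$. By \eqref{Iline},
\begin{equation}\label{first}
\prod_p(z-p)^{k_p-2}=\mathrm{const}\cdot f^2(\chi'+\chi^2),\qquad\text{so}\qquad\iota=2\rho+\big(\log(\chi'+\chi^2)\big)'.
\end{equation}
A unitary coordinate is \emph{adapted} to $p$ if $z(p)=0$ and $z(p^*)=\infty$. In such a coordinate, $\varphi_n$ denotes the coefficient of $z^{n-1}$ in the Laurent series of a function $\varphi$.

\begin{lem}\label{order1}
At every singular point $p\in H$ we have $\iota_1=-\rho_1$ and $\psi_1=4\rho_1$. If $k_p\ne3$, then $\rho_1=\iota_1=\psi_1=0$.
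\end{lem}
\begin{proof}
We use Lemma~\ref{jet}. The first equality holds because $I/I_p$ has no linear term. If $k_p\ne3$, then $V$ has no quadratic part, so $\rho_1=\chi_1=0$. If $k_p=3$, then up to a constant $f=z+cz^2+\cdots$ and $g=1-2cz+\cdots$. Hence $\rho_1=c$ and $\chi_1=-3c$.
\end{proof}

\begin{pro}\label{ident}
Let $\delta=d/(d-1)$. On every invariant line,
\[
\iota\psi+2(\rho'+\rho^2)-\delta(\iota'+\rho\iota)-2(\psi'+\rho\psi)=0.
\]
\end{pro}
\begin{proof}
Call the left side $S$. Under the change $z=1/w$, a function $\sum a_p/(z-p)$ of total mass $a$ is multiplied by $\dd z/\dd w$ and increased by $a/w$. The masses of $\rho,\iota,\psi$ are $d+1$, $2d-2$, $d$. On substituting, the extra terms cancel. So $S\,\dd z^2$ is a rational quadratic differential on $H$.

Take a coordinate adapted to a singular point. Let $\mu$ and $W$ be the residues of $\iota$ and $\psi$ there; one of them is zero. Then $S$ has no double pole, and its residue is
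\[
\mu\psi_1+W\iota_1+4\rho_1-\delta(\iota_1+\mu\rho_1)-2(\psi_1+W\rho_1).
\]
This vanishes by Lemma~\ref{order1}. A holomorphic quadratic differential on the sphere is zero.
\end{proof}

\begin{lem}\label{reson}
Let $q$ be a double point, $W=W_q$, and $n\ge2$. Suppose that $\rho_j=\iota_j=\psi_j=0$ at $q$ for $1\le j<n$. Put $y=(\rho_n-\psi_n)/(W(W-1))$ and
\[
E_n(W)=2(\delta n-1)W(W-n-1)+n(n+1)(\delta n-W).
\]
Then $\iota_n-\rho_n=\psi_n+(W-n)(W-n-1)y$ and $E_n(W)\,y=-2(\delta n-1)\psi_n$.
\end{lem}
\begin{proof}
Equation \eqref{first} gives $\iota_n=2\rho_n+n(n+1-2W)y$. Proposition~\ref{ident} gives $(W-\delta n)\iota_n+2(n+1-W)\rho_n=2n\psi_n$. Substitute $\rho_n=\psi_n+W(W-1)y$ in both.
\end{proof}

\subsection{Lines with one or two double points}

\begin{pro}\label{m1}
If $m_H=1$ for some $H$, then $\F$ is conjugate to $\F^d$.
\end{pro}
\begin{proof}
Let $q$ be the double point. If $k_p\ge4$, then $\psi_1=0$ at $p$, so $p=q^*$. By \eqref{count}, $q^*$ has multiplicity $d+1$, and the remaining $d-1$ points are triple. With $q=\infty$ and $q^*=0$ we have $\chi=f'/f$. Then \eqref{first} gives $f''=\mathrm{const}\cdot z^{d-2}$, and after rescaling $f=z^d-z$.

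So $X_d$ is unique up to linear conjugacy. The line $\{x=y\}$ of $\F^d$ has exactly one double point. We may therefore assume that $\F$ and a conjugate $\F'$ of $\F^d$ have the same $H$, $v_H$ and $X_d$.

Let $p\in H$ be a triple point, and let $\ell_p=\pm\beta_p$ be its other two lines. We claim that the value of $X_{d-2}$ at a fixed vector of direction $p$ is $\beta_p^2$ times a vector depending only on $X_d$. Indeed, $X_d$ determines $p^*$ through the equation $\rho_1+\iota_1=0$. Take $p$ and $p^*$ as the directions of the $x$-axis and the $y$-axis, with $\ell_p=y$. Then $I_p=t(z^2-\beta_p^2t^2)$. The quadratic forms even along these three lines are the multiples of $z^2+3\beta_p^2t^2$. By Lemma~\ref{jet}, up to terms of order $4$,
\[
V=\big(h_0+h_2(z^2+3\beta_p^2t^2)\big)\R+\tilde h_0\big((z^2-3\beta_p^2t^2)\partial_z-2zt\,\partial_t\big).
\]
Compare this with \eqref{V}. The constants $h_2$ and $\tilde h_0$ are determined by $X_d$, and $X_{d-2}(1,0)=-3\beta_p^2(h_2,\tilde h_0)$. This proves the claim.

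Now use coordinates in which $\ell_{q^*}=y$. Then $B$ is a constant multiple of $Q_{q^*}$, so $B_{d-2}=cy^{d-2}$. Let $c'$ and $\beta'_p$ be the corresponding quantities for $\F'$. Up to a common factor, the roots of $Q_{q^*}$ for $\F'$ are $\pm1$ and $i\cot(\pi j/(d-1))$ for $1\le j\le d-2$. Their squares add up to $-d(d-5)/3\neq0$, so $c'\ne0$. By the claim, $\beta_p^2/\beta_p'^2=c/c'$ for every triple point $p$.

After a homothety, $\F$ and $\F'$ thus share the $2d-2$ affine lines through the triple points, and the line joining $q$ to the origin. Their vector fields agree in degrees $d$ and $d-1$, so their determinant has degree at most $2d-2$. It vanishes on $2d-1$ lines, hence $\F=\F'$.
\end{proof}

\begin{pro}\label{m2}
If $\F$ is not conjugate to $\F^d$, then $m_H\ge3$ for every $H$.
\end{pro}
\begin{proof}
By Proposition~\ref{m1}, no line has exactly one double point. Suppose that $H$ has exactly two, $q=H\cap H'$ and $\tilde q=H\cap H''$. The equation $\psi_1=0$ at $q$ gives $\tilde q=q^*=v_{H'}$. Hence $\kappa_{H'}=2$, so $m_{H'}=2$. Likewise $m_{H''}=2$, and the three vertices of the triangle $H,H',H''$ are double points.

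The numbers $w=W-1$ at the two ends of a side add up to $d-2$. At a vertex, the values of $w$ on the two sides are inverse to each other. So $W_q-1$ is fixed by the third iterate of $w\mapsto1/(d-2-w)$. This map is hyperbolic, so $W_q-1$ is fixed by the map itself. Hence $W=W_q$ is a root of $W^2-dW+d$, which is irreducible over $\mathbb Q$ for $d\ge5$.

In a coordinate adapted to $q$ we have $\psi=W/z$. Let $n\ge2$ be the least index with $(\rho_n,\iota_n)\neq(0,0)$. In Lemma~\ref{reson} we then have $y\ne0$, so $E_n(W)=0$. Therefore the rational polynomial
\[
E_n=2(\delta n-1)W^2-(n+1)(2\delta n+n-2)W+\delta n^2(n+1)
\]
is proportional to $W^2-dW+d$. The last two coefficients give $(n-2)(\delta n-1)=0$, so $n=2$. The first then gives $6d/(d+1)=d$, that is, $d=5$. This contradicts $d\ge6$.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
For $d\le5$ the theorem is contained in the works cited in the Introduction. Let $d\ge6$, and suppose that $\F$ is not conjugate to $\F^d$. By Proposition~\ref{m2}, every pole has multiplicity at least $3$. In particular, no two double points of a line are antipodal.

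The poles are distinct points, so \eqref{count} gives
\[
\frac12\sum_Hm_H=3+\sum_{k_p\ge4}(k_p-3)\ge3+\sum_H(\kappa_H-3).
\]
Hence some line has $m_H\ge2\kappa_H-5$. As $m_H\le\kappa_H$, we can choose $H$ as in one of the following cases:
\begin{enumerate}
\item[\textbf{1.}] $\kappa_H=4$;
\item[\textbf{2.}] no pole has multiplicity $4$, and $m_H=\kappa_H=3$;
\item[\textbf{3.}] all poles have multiplicity at least $5$, and $m_H=\kappa_H=5$.
\end{enumerate}
The lines through $v_H$ cut out a critical configuration on $H$, which contains the double points. It is neither a square nor a bipyramid, since two double points would then be antipodal.

In Case~1 the configuration is thus a tetrahedron. Suppose that only three of its vertices were double points. The equation $\psi_1=0$ at each of them would give $W_1^3=-W_2^3=W_3^3=-W_1^3$, which is absurd. So in all cases $m:=m_H=\kappa_H$.

\medskip\noindent\emph{The weights are equal.} Let $D$ be the equation of the double points. The $1$-form $\sum(W_q-d/m)\,\dd z/(z-q)$ equals $N\,\dd z/D$, where $N$ is a form of degree $m-2$. Since $D$ is critical and $\psi_1=0$ at each $q$, the form $N$ is even along all $m$ lines. By Lemma~\ref{even}, all $W_q$ are equal to $W=d/m$.

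\medskip\noindent\emph{The points of multiplicity at least $4$.} Put $G=\prod_{k_p\ge4}(z-p)^{k_p-3}$. As a form, $G$ has degree $d-3+m$. It has at least two distinct zeros, because $k_p\le d+1$. At each of them $\psi_1=0$, so each is a critical point of $|D|^2/(1+|z|^2)^m$. In a unitary coordinate, a zero $z\ne0,\infty$ of $G$ therefore satisfies
\begin{equation}\label{crit}
\frac{zD'(z)}{D(z)}=\frac{m|z|^2}{1+|z|^2}.
\end{equation}
Put $\alpha=D'/D$ and $\gamma=G'/G$. Then $\psi=W\alpha$ and $\gamma=\iota-\rho+\alpha$. At each double point $\gamma_1=0$. Under the hypothesis of Lemma~\ref{reson}, eliminating $y$ gives
\begin{equation}\label{star}
E_n(W)\gamma_n=(n+1)\big(2(\delta n-1)W(W-n-1)+n(W+1)(\delta n-W)\big)\alpha_n.
\end{equation}

\medskip\noindent\emph{Symmetry.} Let $P=f/D$ and $u=P/D^{W-1}$. Then $\chi=u'/u$, and \eqref{first} reads $u''=\mathrm{const}\cdot G/D^{W+1}$. Two solutions with the same constant differ by an affine function, and $P$ vanishes at the zeros of $G$. So $D$ and $G$ determine $P$ up to a constant. Hence a rotation of $H$ preserving the divisors of $D$ and $G$ also preserves that of $P$.

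Let such a rotation have order $r$ and fix a point $z=0$ with $D(0)\ne0$. As $P$ has simple zeros, $u$ is $z^j$ times a function of $z^r$, with $j\in\{0,1\}$. If $j=0$, then $G(0)\neq0$. Computing $u''$ gives
\begin{equation}\label{cong}
\operatorname{ord}_0G\equiv-1\pmod r,\quad\text{unless $r=2$ and $\operatorname{ord}_0G=0$.}
\end{equation}

\medskip\noindent\textbf{1.} \emph{The tetrahedron.} Put a vertex $q_i$ at $\infty$, so that $D=z^3-2^{-3/2}$. The solutions of \eqref{crit} are the products of the cube roots of unity with the roots of $x^3-3x-\sqrt2$. These roots are $-\sqrt2$ and $x_\pm=(\sqrt2\pm\sqrt6)/2$. So $G$ vanishes only at the antipodes $q_j^*$, with orders $a_j$, and at the midpoints of the edges $q_iq_j$, with orders $b_{ij}$.

Let $\{i,j,k,l\}=\{1,2,3,4\}$. The equation $\gamma_1=0$ at $q_i$ says that $-\sqrt2a_j+x_+b_{ij}+x_-b_{kl}$ does not depend on $j$. As $\sqrt3$ is irrational, neither $b_{ij}-b_{kl}$ nor $b_{ij}+b_{kl}-2a_j$ depends on $j$. This holds for every $i$. The first condition gives $b_{ij}=b_{kl}$. The second then gives $b_{ij}=a_i+a_j+\mathrm{const}$. Hence all $a_j$ are equal to some $a$, all $b_{ij}$ are equal to some $b$, and $4a+6b=d+1$. By \eqref{cong}, $b$ is zero or odd.

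By the threefold symmetry, \eqref{star} applies with $n=3$. We have $\alpha_3=-3\cdot2^{-3/2}$ and $\gamma_3=-3(-2\sqrt2a+5\sqrt2b)=(20b-8a)\alpha_3$. With $W=d/4$ and $10b-4a=16b-d-1$, equation \eqref{star} becomes
\[
(16b-d-1)(2d^2-55d+296)=(d-4)(d-31).
\]
For $d\ge25$ we have $|(d-4)(d-31)|<2d^2-55d+296$. This forces $d=31$ and $b=2$, which is excluded. For the odd values $d=7,9,\dots,23$, the factor $2d^2-55d+296$ and the right side are respectively
\[
\begin{array}{rrrrrrrrr}
9&-37&-67&-81&-79&-61&-27&23&89\\
-72&-110&-140&-162&-176&-182&-180&-170&-152.
\end{array}
\]
Only $(d,a,b)=(7,2,0)$ and $(13,2,1)$ remain. In both cases $H$ carries four double points, four quintuple points and $6b$ quadruple points. These are all of its $d+1$ singular points.

Consider the quintuple point $p=0$. On $H$, the cubic term of $\log(I/I_p)$ is $-z^3/3$ times
\[
\sum_{p'\neq p}(k_{p'}-1)\,p'^{-3}=6\sqrt2-3\sqrt2-45\sqrt2\,b\ne0.
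\]
By Lemmas~\ref{jet} and \ref{even}, the configuration at $p$ is a bipyramid. Since $\kappa_H=m_H$, no radial point of $H$ is joined to $v_H$ by an invariant line. So $H$ is an equatorial vertex of this bipyramid, and
\[
Q_p=(\ell_p^2-\beta_p^2)(\ell_p^2+3\beta_p^2),\qquad c_p=2\beta_p^2\ne0.
\]
For the same reason the quadruple points are tetrahedral, and they have $c_p=0$. Thus $|\Pi|=4$.

Lemma~\ref{centre}(ii) now gives $d=7$, and shows that $X_d$ determines the $\beta_p^2$ up to a common factor. The field $X_d$ is itself unique up to linear conjugacy. So the $21$ lines are unique up to an automorphism of $\pp$. They determine $\F$, because two distinct foliations of degree $7$ share at most $15$ invariant lines. Hence at most one conjugacy class occurs in Case~1.

\medskip\noindent\textbf{2 and 3.} \emph{The polygons.} In Case~3 the antipodes of the double points are poles, hence zeros of $G$. This excludes the square pyramid. Indeed, there $D=z^4-9/25$, and at the antipode $z=-\sqrt{5/3}$ of a base vertex the two sides of \eqref{crit} are $625/136$ and $25/8$.

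So $D=z^m-1$, with $m=3$ or $m=5$. By \eqref{crit}, $G$ vanishes only at $0$, at $\infty$, and at the antipodes $q_j^*$ of the vertices. Let $b_j$ be its order at $q_j^*$. The imaginary part of $\gamma_1=0$ at the vertex $q_l$ shows that $G$ has the same order $a$ at $0$ and $\infty$. The real part is $\sum_jb_j\tan(\pi(j-l)/m)=0$. This circulant system has eigenvalues $\pm im$ on the non-trivial characters, so all $b_j$ are equal to some $b$.

Thus $2a+mb=d-3+m$. By \eqref{cong}, $a\equiv-1\pmod m$, and so $d\equiv1\pmod m$. At a vertex,
\[
\alpha_2=-\sum_{j=1}^{m-1}\cot^2\frac{\pi j}m=-\frac{(m-1)(m-2)}3,\qquad\gamma_2=2a-b\sum_{j=0}^{m-1}\tan^2\frac{\pi j}m=2a-m(m-1)b.
\]
Equation \eqref{star} with $n=2$ becomes
\[
\gamma_2\big(d^2-(6m-1)d+6m^2\big)=2(m-1)^2(m-2)(d-m).
\]

In Case~2 this is $(a-3b)(d^2-17d+54)=4(d-3)$, with $2a+3b=d$. For $d=10$, $d=16$ and $d\ge19$, the second factor does not divide the right side. For $d=13$ we get $a-3b=20$, which is impossible. For $d=7$ we get $b=1$, so the poles $q_j^*$ have multiplicity $4$, contrary to assumption.

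In Case~3 it is $\gamma_2(d^2-29d+150)=96(d-5)$. Here $b\ge2$, so $d\ge16$, and $\gamma_2=d+2-25b\equiv8\pmod{10}$. For $d=16,21,31$ the second factor does not divide the right side. For $d=26$ we get $\gamma_2=28$ and $b=0$. For $d\ge36$ we get $0<\gamma_2<8$. All of these are impossible.

\medskip
So for $d\ge6$ there is at most one conjugacy class besides those of the $\F^d$. The foliation $\HH^7$ is reduced convex and is not conjugate to $\F^7$ \cite[Table 1]{MP13}, so it represents this class.\qed

\section{Foliations of $\mathbf{FP}(d)$ with non-degenerate singularities}

In this section $\F$ has degree $d\ge3$ and non-degenerate singularities, and the affine coordinates are generic. The tangencies of $\F$ with the line $y=px-q$ are the roots $x_1,\dots,x_d$ of
\[
F(x;p,q)=(B-pA)(x,px-q),\qquad\text{which satisfies}\quad F_p+xF_q=-A.
\]
The web $\Leg\F$ is given by the forms $\omega_i=\dd q-x_i\,\dd p$. Primes denote derivatives in $x$. A \emph{flex} of the line is a multiple root of $F$ at a regular point of $\F$.

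\subsection{The inflection curves}
Consider a non-invariant component of $I$. The tangent lines of $\F$ along it form an irreducible curve $\Delta$ of the dual plane, of degree $n$ and class $n^*$. Let $C$ be the union of the components that give the same $\Delta$, and let $e$ be its degree. Let $b$ be the degree of the map $\tilde C\to\tilde\Delta$ between the normalisations. A generic line of $\Delta$ has $b$ flexes.

A line of $\Delta$ touches its envelope at the point with abscissa $x_*=\dd q/\dd p$. At a flex $x$ we have $F_p+x_*F_q=0$, so
\begin{equation}\label{r}
r:=x-x_*=-\frac A{F_q}=\frac A{B_y-pA_y}.
\end{equation}
A branch of $C$ through a singular point $s$ is tangent to an eigendirection. Let $\mu$ be its multiplicity. Let $\lambda$ be the other eigenvalue divided by the eigenvalue of this direction. By \eqref{r}, $r\sim(x-x(s))/\lambda$ on the branch. We call the branch \emph{ordinary} if $\lambda\ne1$. In that case $I$ has a node at $s$, and $\mu=1$.

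\begin{lem}\label{num}
With sums over the branches of $C$ through singular points,
\[
\sum\mu=(d+1)e-bn,\qquad\sum\mu\lambda=e-bn,\qquad\sum_{\mathrm{ordinary}}(1-\lambda)=de,\qquad bn^*=de.
\]
The curve $\Delta$ is not a line, every component of $C$ is simple in $I$, and the flexes of a generic line of $\Delta$ are double roots. If $b\ge2$, then $bn\le2e$, and equality implies that $\tilde C\to\tilde\Delta$ is unramified.
\end{lem}
\begin{proof}
We prove the four formulas on each component of $\tilde C$ and add them. The Gauss map is given by three forms of degree $d+1$, which generate the maximal ideal at each singular point. This gives the first formula.

The second is the residue theorem for $\dd x/r$. This form has residue $\mu\lambda$ on each branch above, and $-1$ at each of the $e$ points at infinity. By \eqref{r}, its only other poles are the $bn$ points where the line is vertical. Near such a point, write the lines as $x=uy+w(u)$. Then $r=u(y+w'(u))$ and $\dd x=(y+w'(u)+O(u))\dd u$, so the residue is $1$.

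The third formula is the difference of the first two. For the fourth we use the following count. Suppose that two distinct maps from a compact curve to $\pp$, of degrees $e_1$ and $e_2$, lie on a moving line of degree $e_0$. Their cross product is that line times a scalar, so they coincide $e_1+e_2-e_0$ times. By \eqref{r}, the flex and the point $x_*$ coincide only at singular points, with multiplicity $\mu$. Hence $\sum\mu=e+bn^*-bn$, which gives $bn^*=de$.

In particular $n^*>0$, so $\Delta$ is not a line. By the third formula, each component of $C$ has an ordinary branch, and is therefore simple in $I$. Its generic flexes are then double roots.

Finally, apply the same count on the curve of ordered pairs of distinct flexes of a line of $\Delta$. The two flexes coincide $(b-1)(2e-bn)$ times, and they do so over every branch point of $\tilde C\to\tilde\Delta$.
\end{proof}

On $\tilde C$ we define
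\[
\sigma=\frac{rF'''}{3F''}=\sum_j\frac{x-x_*}{x-x_j},
\]
where $x_j$ runs over the $d-2$ other roots of $F$, with multiplicity.

\begin{lem}\label{ord}
The tangent line of an ordinary branch is not invariant. Let $m\ge2$ be its order of tangency with $\F$ at the singular point. Then $\sigma$ tends to $(m-2)/(3\lambda)$ on the branch. The branch maps isomorphically onto a germ of $\tilde\Delta$, which is a branch of $\Delta$ of multiplicity $m-1$. No other point of $\tilde C$ over this point of $\tilde\Delta$ lies at the same singular point, and distinct ordinary branches give distinct points of $\tilde\Delta$.
\end{lem}
\begin{proof}
The divisor $I$ has only one branch in the given direction, so the tangent line is not invariant. After an affine change, $X=x\partial_x+\lambda y\partial_y+\cdots$ and the tangent line is $y=0$. Give $x,p,q$ the weights $1,m-1,m$. Up to terms of higher weight, $F=cx^m+(\lambda-1)px-\lambda q$, with $c\ne0$.

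The branch is given by $F=F'=0$, so $p$ and $q$ have orders $m-1$ and $m$ in $x$. These orders are coprime. Also $r\sim x/\lambda$ and $xF'''/F''\to m-2$. The last assertions hold because the point of $\tilde\Delta$ determines both the line and the singular point $x_*$, and hence the branch.
\end{proof}

\subsection{The poles of the curvature}
For $b=1$, the condition in the next lemma is the barycentre criterion of \cite[Theorem 1]{MP13}. A general criterion for smooth webs is given in \cite{BM22}. We give a direct computation, which also yields a global formula.

\begin{lem}\label{poles}
Suppose that $\Leg\F$ is flat. On each curve $\Delta$, the $b$ flexes satisfy
\[
\sum_{i=1}^br_i(d-2-\sigma_i)=0,\qquad\sum_{i=1}^b\sigma_i=c_\Delta,
\]
where $c_\Delta$ is a constant. Moreover,
\begin{equation}\label{global}
\sum_\Delta\frac{c_\Delta\deg\Delta}2+\sum_{s\ \mathrm{radial}}\frac{(\tau_s-1)(\tau_s-2)}6=\binom{d-1}2.
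\end{equation}
\end{lem}
\begin{proof}
Put $D_i=\partial_p+x_i\partial_q$, $\xi_i=D_ix_i$ and $u_i=\partial_qx_i$. Since $\dd\omega_i=u_i\,\dd p\wedge\omega_i$, the form $\eta_{123}$ is characterised by $\eta_{123}(D_1)=D_1\log(x_2-x_3)+u_1$, and cyclically. Using $D_1(x_1-x_2)=\xi_1-\xi_2-(x_1-x_2)u_2$, one checks that
\[
\eta_{123}=\dd\log\prod_{i<j}(x_i-x_j)+\sum_iu_i\,\dd p-\sum_i\xi_i\,\frac{\omega_i+(2x_i-x_j-x_k)\dd p}{(x_i-x_j)(x_i-x_k)},
\]
where $\{i,j,k\}=\{1,2,3\}$. Summing over all triples gives
\[
K(\Leg\F)=\dd\Big(\binom{d-1}2\partial_q\Big(\sum_ix_i\Big)\dd p-\Theta\Big),\qquad
\Theta=\sum_i\xi_i\,\frac{F'''\omega_i+3(d-2)F''\dd p}{6F'}\Big|_{x=x_i}.
\]
Let $w=q-q_0(p)$ be an equation of $\Delta$ near a generic point. Only the roots near the flexes contribute poles. By \eqref{r}, $F_q\ne0$ at a flex, so two roots lie at distances $\pm\epsilon+O(w)$ from it, with $\epsilon$ of order $w^{1/2}$. At the root with sign $+$,
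\[
\xi=\frac{r\epsilon}{2w}+O(1),\qquad\frac{F''}{2F'}=\frac1{2\epsilon}+O(1),\qquad\frac{F'''}{6F'}=\frac\sigma{2r\epsilon}+O(1),
\]
and $\omega=\dd w-r\,\dd p+O(\epsilon)$. The sum over the two roots is meromorphic in $w$, so its polar part is
\[
\frac\sigma2\,\frac{\dd w}w+\frac{r(d-2-\sigma)}2\,\frac{\dd p}w.
\]
The form $\dd\Theta$ is holomorphic along $\Delta$ exactly when the two stated conditions hold.

For \eqref{global}, we apply the residue theorem to $\Theta$ on a generic line $p=\mathrm{const}$. There are four kinds of points to examine.
\begin{itemize}
\item At each intersection with a curve $\Delta$, the residue is $c_\Delta/2$.
\item On the line dual to a radial point, taken as the origin, there are $\tau$ roots with $x^\tau\sim\mathrm{const}\cdot q$. For each of them $\xi\sim x^2/(\tau q)$ and $F'''/(6F')=(\tau-1)(\tau-2)/(6x^2)+O(1/x)$. The residue is $(\tau-1)(\tau-2)/6$.
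\item For one value of $q$, a root $x_1$ has a simple pole. There $\Theta\sim\binom{d-1}2\dd x_1/x_1$, with residue $-\binom{d-1}2$.
\item At $q=\infty$ we have $x_i=q/(p-z_i)+O(1)$, where the $z_i$ are distinct constants. So $\xi_i=O(1)$ and $F'''/F'=O(q^{-2})$, and there is no pole.\qedhere
\end{itemize}
\end{proof}

\begin{pro}\label{bi}
If $\Leg\F$ is flat, then $\F$ is reduced convex or bi-inflectional.
\end{pro}
\begin{proof}
If $\F$ is convex, it is reduced convex by Lemma~\ref{simple}. Otherwise, suppose that $b=1$ for some $\Delta$. Then $\sigma=d-2$ identically. By Lemma~\ref{ord}, every ordinary branch has $m\ge3$ and $\lambda=(m-2)/(3(d-2))$.

Let $N$ be the number of ordinary branches. All the $\lambda$ are positive, so Lemma~\ref{num} gives
\[
N>de\qquad\text{and}\qquad e-n\ge\frac N{3(d-2)}>\frac e3.
\]
Hence $n<2e/3\le2d$. On the other hand, $\Delta$ has at least $N$ singular branches. Therefore $N<n^2/2<2de/3$, a contradiction.
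\end{proof}

\subsection{Proofs of Theorem~\ref{A} and Corollary~\ref{Cc}}

\begin{proof}[Proof of Theorem~\ref{A}]
The listed foliations have flat Legendre transforms by \cite[Theorems 2 and 8.1]{MP13}. For the converse, Proposition~\ref{bi} and Theorem~\ref{B} leave only bi-inflectional foliations of degree $4$ or $5$. For these, $b=2$ and $n\le e$ for every $\Delta$.

\medskip\noindent\textbf{1.} \emph{Degree $5$.} Let $x_1,x_2$ be the flexes, let $x_3$ be the remaining root, and put $r_i=x_i-x_*$. Set $T=r_1/(r_1-r_3)+r_2/(r_2-r_3)$. Then
\[
c_\Delta=2+T,\qquad r_1(3-\sigma_1)+r_2(3-\sigma_2)=-r_3T.
\]
By Lemma~\ref{poles}, $T=0$ or $r_3=0$. So $c_\Delta$ is $2$ or $4$.

Let $x_1$ tend to a singular point along an ordinary branch. By Lemma~\ref{ord}, $r_1\to0$, $\sigma_1$ stays bounded, and $r_2$ has a non-zero limit. Hence $\sigma_2\to3$, and $(m-2)/(3\lambda)=c_\Delta-3=\pm1$. In particular $m\ge3$. The limit line also has a multiple root at the limit of $x_2$, so $m\le3$. Thus $m=3$, and $\lambda=(c_\Delta-3)/3$ on every ordinary branch.

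By Lemma~\ref{num}, the number $N$ of these branches is $15e/2$ or $15e/4$. Each gives a singular branch of $\Delta$, so Pl\"ucker's formula yields
\[
\frac{5e}2=n^*\le n(n-1)-3N\le e(e-1)-\frac{45e}4.
\]
As $e\le15$, this forces $e=15$. Then $N$ is not an integer, so this case does not occur.

\medskip\noindent\textbf{2.} \emph{Degree $4$.} Here $c_\Delta=2r_1/(r_1-r_2)+2r_2/(r_2-r_1)=2$. By \eqref{global}, the degrees of the curves $\Delta$ add up to at most $3$. Each of them satisfies $n(n-1)\ge n^*=2e\ge2n$. So there is a single $\Delta$, it is a smooth cubic, and $e=3$. By \eqref{global} again, $\tau\le2$ at every singular point.

By Lemma~\ref{num}, $\tilde C\to\Delta$ is unramified, so $C$ is a smooth cubic. By Lemma~\ref{simple}, the rest of $I$ consists of nine distinct invariant lines. Let $l_s$ be the number of them through a singular point $s$. We have $l_s\ge1$, because $I$ is singular at $s$ and $C$ is smooth. We also have $l_s\le\tau+1\le3$. There are $21$ singular points, $\sum l_s=45$ and $\sum l_s(l_s-1)=72$. Hence $\sum(l_s-1)(3-l_s)=0$.

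The nine lines therefore meet only in triple points. As is classical, they then form the dual Hesse arrangement $(x^3-1)(y^3-1)(x^3-y^3)=0$, up to an automorphism. Two distinct foliations of degree $4$ have a tangency divisor of degree $9$. So, by Cramer's rule, every foliation of degree $4$ leaving these lines invariant lies in the pencil $(\F^4_\lambda)_{\lambda\in\mathbb P^1}$. The member $\lambda=\infty$ has a degenerate singularity at the origin. Hence $\F$ is conjugate to some $\F^4_\lambda$ with $\lambda\in\C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cc}]
Having only non-degenerate singularities is an open condition. By Theorem~\ref{A}, it suffices to check that in each degree neither of the two irreducible sets contains the other.

For $d=5$, the two orbits are distinct. Both have dimension $8$, since the stabilisers of the two line arrangements are finite.

For $d=4$, the closure of the orbit of $\HH^4$ consists of convex foliations. By Theorem~\ref{B}, it cannot contain the generic $\F^4_\lambda$, which has the same nine invariant lines as $\F^4$ and differs from $\HH^4$ by having twelve radial points instead of nine. Indeed, a convex $\F^4_\lambda$ with non-degenerate singularities would be conjugate to $\F^4$, whose orbit has codimension one in the family \cite[Theorem 3]{MP13}. Conversely, among foliations with non-degenerate singularities the number of radial points cannot drop in a limit. So $\HH^4$ is not a limit of conjugates of the $\F^4_\lambda$.
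\end{proof}

The non-convex $\F^4_\lambda$ with non-degenerate singularities are bi-inflectional. We know no such example in higher degree. A negative answer to the following question would make Theorem~\ref{A} unconditional.

\begin{prob}
For some $d\ge6$, does $\mathbf{FP}(d)$ contain a bi-inflectional foliation with non-degenerate singularities?
\end{prob}

\end{document}
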